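\documentclass[aps,prd,amsmath,amssymb,reprint,onecolumn]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Particle number and monopole strings in the Cho-Duan-Ge decomposition of QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the monopoles of the Cho-Duan-Ge decomposition of $SU(N)$ QCD affect the particle interpretation of quarks. The $q^\alpha$-curvature of the Clairaut-type formalism is a multiple of Gauss' law, so the previously reported alterations to the commutators do not occur. The particle number diverges nonetheless. We prove, non-perturbatively and for every self-adjoint boundary condition at the monopoles, that the number of quarks and antiquarks with momentum below $\Lambda$ in a static background grows as $(\Lambda/3\pi^2)\int\tr A^2$. For a restricted gluon field the coefficient of $\Lambda$ has a gauge invariant lower bound, equal to $4/3\pi$ times the least length of a weighted network of strings joining the monopoles. The constant is optimal, and three $SU(3)$ monopoles obey an exact Y-law.
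\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A field theory acquires a particle interpretation in two steps. Its equal-time commutators must form an oscillator algebra, and its states must lie in a representation of that algebra in which the quanta can be counted. In gauge theories the first step is complicated by degrees of freedom (DOFs) which the equations of motion (EOMs) leave undetermined. The second is sensitive to the background field.

Both issues arise in the Cho-Duan-Ge (CDG) decomposition of Quantum Chromodynamics (QCD) \cite{DG79,Cho80}, which describes chromomonopoles as singularities of a field of Abelian directions. This field has no independent EOM \cite{BCK02} and is accompanied by an enlarged gauge symmetry \cite{KMS06}. A Dirac analysis of the restricted $SU(2)$ theory was given in \cite{CHKP06}.

Walker and Duplij \cite{WD15} treated the Abelian direction as a degenerate variable of the Clairaut-type formalism \cite{D14}. For two colours and scalar quarks they reported a non-zero $q^\alpha$-curvature and altered commutators, and inferred that coloured fields have no well-defined particle number in a monopole background. They left $SU(3)$ and fermions open, and later applied the argument to gravity \cite{WD22}.

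A separate body of work concerns the second step. By the Shale-Stinespring criterion \cite{SS65}, magnetic potentials take the Dirac field out of the free Fock space \cite{R77,NS78}. For smooth, compactly supported Abelian potentials, Deckert \emph{et al.} showed that the classes of Dirac seas correspond one-to-one to the spatial components of the potential \cite{DDMS10,DM15}. These results do not cover monopoles. A $1/r$ potential scales like the kinetic term, so it is not a small perturbation at any momentum, and the Hamiltonian can require a boundary condition at the singularity \cite{G77}. Nor do they say how many particles a monopole forces on us, given that a pure gauge potential already produces a divergence.

In this paper we answer that question for $SU(N)$, with Dirac or scalar quarks in any representation. We first find that the $q^\alpha$-curvature vanishes on every solution, contrary to \cite{WD15}. We then obtain the exact rate at which the number of Dirac quarks diverges, assuming only that the potential is uniformly locally square integrable. The rate is proportional to $\int\tr A^2$, whose minimum over gauges was proposed as a measure of topological defects by Gubarev, Stodolsky and Zakharov \cite{GSZ01}. Finally we bound it, with the best constant, by the length of the strings joining the monopoles. For $SU(2)$ the geometric inequality in this last step is that of Brezis, Coron and Lieb \cite{BCL86}. We extend their method to $SU(N)$ with test functions resembling the paired calibrations of \cite{LM94}. A related connection between Steiner networks and maps into products of spheres appears in \cite{BLMO21}.

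Section \ref{sec:CDG} sets out the decomposition and its monopole charges, and section \ref{sec:curv} evaluates the $q^\alpha$-curvature. Dirac quarks are counted in section \ref{sec:dirac}, with the result in eqs.~(\ref{eq:local},\ref{eq:total}), and scalar quarks in section \ref{sec:scalar}. Our main result, eq.~(\ref{eq:main}), is derived in section \ref{sec:strings}. Section \ref{sec:discuss} discusses its scope, and app.~\ref{app:Clairaut} contains what we need of the Clairaut formalism.

\section{The gluon field and its monopoles}
\label{sec:CDG}

We absorb the coupling $g$ into the gluon field, so that $A_\mu$ is a traceless Hermitian $N\times N$ matrix and $D_\mu=\partial_\mu-iA_\mu$. For the spatial components we write
\begin{equation}
|A|^2=\sum_{k=1}^3\tr A_k^2,\qquad \|A\|^2=\int d^3x\,|A|^2 .
\end{equation}
In a non-trivial representation $R$ the trace is $\tr_RA_k^2=2T_R\tr A_k^2$, with $T_R=\frac12$ for the fundamental.

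The Abelian directions are specified by a \emph{frame} of projectors $n_i=u_iu_i^\dagger$, where $u_1,\ldots,u_N$ are the columns of a locally defined matrix $U(x)\in SU(N)$. In the notation of differential forms the CDG decomposition is
\begin{equation}\label{eq:CDG}
A=V+X,\qquad V=\sum_ic^in_i+C,\qquad c^i=\tr(n_iA),\qquad C=i\sum_jn_j\,dn_j .
\end{equation}
The restricted field $V$ satisfies $dn_i-i[V,n_i]=0$. Both $C$ and the valence field $X$ are orthogonal to every $n_i$.

Let $\vartheta=iU^\dagger dU$ and let $w$ be its diagonal part. Then $U^\dagger CU=w-\vartheta$, so a gauge transformation by $U$ takes $A$ to
\begin{equation}\label{eq:Aprime}
A'=U^\dagger AU+\vartheta=a+w,\qquad a=\operatorname{diag}(c^i)+U^\dagger XU .
\end{equation}
The field strength of $V$ is therefore $\sum_iG^in_i$, where $G^i=dc^i+H^i$ is gauge invariant and $H^i=dw_{ii}$ is the monopole field strength. From $d\vartheta=i\vartheta\wedge\vartheta$ we have
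\begin{equation}\label{eq:sigma}
H^i=\sum_j\sigma_{ij},\qquad \sigma_{ij}=i\vartheta_{ij}\wedge\bar\vartheta_{ij}
=2\operatorname{Re}\vartheta_{ij}\wedge\operatorname{Im}\vartheta_{ij}=-\sigma_{ji}.
\end{equation}
The spatial components obey $|\sigma_{ij}|\le|\vartheta_{ij}|^2$, while $|C|^2=2\sum_{i<j}|\vartheta_{ij}|^2$. Hence
\begin{equation}\label{eq:pointwise}
2\sum_{i<j}|\sigma_{ij}|\le|C|^2,\qquad |V|^2=|C|^2+\sum_i|c^i|^2 .
\end{equation}

A \emph{static background} has $A_0=0$ and no time dependence. Its frame and Abelian potentials, and the gauge transformations we apply to it, are smooth away from a locally finite set of points $x_a$. The charge at $x_a$ is the vector of Chern numbers
\begin{equation}\label{eq:charge}
q_a^i=\frac1{2\pi}\oint H^i=\frac1{2\pi}\oint G^i\in\mathbb Z,\qquad \sum_iq_a^i=0,
\end{equation}
taken over a small sphere. It is gauge invariant, and $x_a$ is a monopole if $q_a\neq0$. The smallest charges are the roots $e_i-e_j$, where the $e_i$ are the unit vectors of $\mathbb Z^N$.

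We call a potential \emph{admissible} if
\begin{equation}\label{eq:adm}
\sup_y\int_{|x-y|<1}d^3x\,|A|^2<\infty .
\end{equation}
This allows the $1/r$ singularities of Wu-Yang monopoles, a net magnetic charge, and infinite arrays of monopoles. It excludes gauges with Dirac strings.

\section{The $q^\alpha$-curvature and Gauss' law}
\label{sec:curv}

Consider the time-dependent theory $\mathcal L=-\frac1{2g^2}\tr F_{\mu\nu}F^{\mu\nu}+\mathcal L_m$, where $\mathcal L_m$ describes minimally coupled Dirac or scalar quarks $\psi$. As in \cite{WD15} we work where the frame is smooth. Let $\theta^\alpha$ be local coordinates on the manifold of frames and choose $U=U(\theta)$, so that
\begin{equation}
w_\mu=w_\alpha(\theta)\,\partial_\mu\theta^\alpha,\qquad
\Omega_{\alpha\beta}\equiv\frac{\partial w_\beta}{\partial\theta^\alpha}-\frac{\partial w_\alpha}{\partial\theta^\beta}.
\end{equation}
By gauge invariance $\mathcal L$ is the usual Lagrangian of $A'$ and $\psi'=U^\dagger\psi$, and eq.~(\ref{eq:Aprime}) gives
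\begin{equation}\label{eq:F0k}
F'_{0k}=\dot a_k-\partial_ka_0+\Omega_{\alpha\beta}\dot\theta^\alpha\partial_k\theta^\beta-i[a_0+w_\alpha\dot\theta^\alpha,A'_k].
\end{equation}
In the terminology of app.~\ref{app:Clairaut}, the regular variables are $a_k$ and $\psi'$, while the degenerate ones are $\theta^\alpha$ and $a_0$. A Dirac field and its adjoint form a canonical pair under the graded bracket.

In this section a dot between matrices denotes the trace of their product. The momentum conjugate to $a_k$ is $\Pi^k=2F'_{0k}/g^2$, and gauge transformations of the primed fields are generated by
\begin{equation}
\mathcal G=\partial_k\Pi^k-i[A'_k,\Pi^k]+j^0,\qquad j^0=\partial\mathcal L_m/\partial A'_0 .
\end{equation}
Differentiating $\mathcal L$ with respect to $\dot\theta^\alpha$, we find the $q^\alpha$ gauge fields
\begin{equation}\label{eq:B}
B_\alpha=\Pi^k\cdot\Omega_{\alpha\beta}\,\partial_k\theta^\beta+w_\alpha\cdot(\mathcal G-\partial_k\Pi^k).
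\end{equation}
Those belonging to $a_0$ vanish.

Now $\delta A'_k=\delta a_k+\partial_k(w_\alpha\delta\theta^\alpha)+\Omega_{\alpha\beta}\delta\theta^\alpha\partial_k\theta^\beta$. For compactly supported variations, an integration by parts gives
\begin{equation}\label{eq:oneform}
\int d^3x\,\big(\Pi^k\cdot\delta a_k+B_\alpha\delta\theta^\alpha\big)
=\int d^3x\,\big(\Pi^k\cdot\delta A'_k+\mathcal G\cdot w_\alpha\,\delta\theta^\alpha\big).
\end{equation}
By app.~\ref{app:Clairaut} we may therefore compute the curvature with $A'_k$ as the regular variable and $B'_\alpha=\mathcal G\cdot w_\alpha$ in place of $B_\alpha$. In these variables $\mathcal G$ is independent of $\theta$ and $a_0$. The bracket $\{B'_\alpha,B'_\beta\}_{phys}$ vanishes, because the $w_\alpha$ are diagonal and diagonal gauge transformations commute. It follows that
\begin{equation}\label{eq:curv}
\mathcal F_{\alpha\beta}(x,y)=\mathcal G(x)\cdot\Omega_{\alpha\beta}(\theta(x))\,\delta^3(x-y),
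\end{equation}
and that all components with an $a_0$ index are zero.

Replacing the variations in eq.~(\ref{eq:oneform}) by velocities shows that $H_{phys}=H_0-\int d^3x\,a_0\cdot\mathcal G$, where $H_0$ is the temporal gauge Hamiltonian of the primed fields. The Clairaut equation (\ref{eq:third}) for $a_0$ is thus Gauss' law, $\mathcal G=0$. \emph{The $q^\alpha$-curvature vanishes on every solution}, and the inverse needed to alter the commutators does not exist. The same derivation applies to the restricted theory, with $a$, $\Pi^k$ and $\mathcal G$ diagonal.

Leaving the surface $\mathcal G=0$ does not restore the effect. A gauge invariant observable $O$ is a functional of the primed fields and their momenta which is invariant under diagonal gauge transformations. Hence $D_\alpha O=\{\mathcal G\cdot w_\alpha,O\}_{phys}=0$, and the correction to its brackets vanishes wherever it is defined.

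As a check, take the restricted $SU(2)$ theory in the polar angles of \cite{WD15}. Up to a common factor, $B_\phi=\sin\phi\,\Pi^k\partial_k\theta$ and $B_\theta=-\sin\phi\,\Pi^k\partial_k\phi$, so
\begin{equation}
\frac{\delta B_\theta(x)}{\delta\phi(y)}-\frac{\delta B_\phi(y)}{\delta\theta(x)}=\sin\phi\;\partial_k\Pi^k\;\delta^3(x-y).
\end{equation}
The curvature in \cite{WD15} contains additional terms with the velocities $\dot\theta,\dot\phi$. These cannot appear when the derivatives are taken at fixed momenta, as the formalism requires.

\section{Counting quarks in a static background}
\label{sec:dirac}

With the canonical algebra intact, we turn to its representation. Let $A$ be any admissible potential, acting in the representation $R$. No smoothness is needed in this section. The Sobolev inequality on unit balls and eq.~(\ref{eq:adm}) give
\begin{equation}\label{eq:sob}
\|Af\|\le\mathrm{const}\,\|f\|_{H^2},
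\end{equation}
so the Dirac operator $\vec\alpha\cdot(-i\nabla-\vec A)+\beta m$, with $m>0$, is symmetric on the Sobolev space $H^2(\mathbb R^3)$. It anticommutes with $\alpha_1\alpha_2\alpha_3\beta$, so its deficiency indices are equal. Let $h$ be \emph{any} self-adjoint extension. This includes every self-adjoint boundary condition at the monopoles, since cutting a smooth function off within a distance $\epsilon$ of a point changes it by $o(1)$ in the graph norm.

A ground state $|0_A\rangle$ fills the negative spectrum of $h$ and any subspace of its zero modes. We write $P=P^-$ for the projector on the filled modes and $P^+=1-P$. A subscript $0$ refers to $A=0$, and $E_p=\sqrt{p^2+m^2}$.

Let $\chi$ project on momenta $|p|<\Lambda$ and put $\psi_\pm=\chi P_0^\pm\psi$. The number of free quarks and antiquarks below this momentum, weighted by a real function $\eta\in C_c^\infty(\mathbb R^3)$, is
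\begin{equation}
\mathcal N_\Lambda(\eta)=\int d^3x\,\eta^2\,\big(\psi_+^\dagger\psi_++\psi_-\psi_-^\dagger\big),
\end{equation}
with spin and colour components summed. The total number $\mathcal N_\Lambda$ is the monotone limit $\eta\uparrow1$. Since $P-P_0=P^-P_0^+-P^+P_0^-$, the ground state expectation is
\begin{equation}\label{eq:NHS}
\langle\mathcal N_\Lambda(\eta)\rangle=\|P^-P_0^+\chi\eta\|_2^2+\|P^+P_0^-\chi\eta\|_2^2=\|(P-P_0)\chi\eta\|_2^2 ,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. We evaluate it with Plancherel's formula, which for any bounded operator $M$ reads
\begin{equation}\label{eq:planch}
\|M\eta\|_2^2=\int\frac{d^3p}{(2\pi)^3}\sum_u\|M\eta\,e^{ipx}u\|^2 .
\end{equation}
Here $u$ runs over an orthonormal basis of constant spin-colour vectors.

In place of a perturbative expansion we use an exact identity. For $f$ in the domain of $h$,
\begin{equation}\label{eq:R}
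E_pP^\mp f=R_p^\pm(E_p\mp h)f,\qquad R_p^\pm\equiv\frac{E_p}{E_p+|h|}P^\mp,\qquad\|R_p^\pm\|\le1 .
\end{equation}
Let $p\to\infty$ in a fixed direction $v$, and put $Q_v^\pm=\frac12(1\pm\vec\alpha\cdot\vec v)$. If $\varphi\in H^2$ and $Q_v^\pm\varphi=\varphi$, then
\begin{equation}
(h\mp E_p)e^{ipx}\varphi=e^{ipx}\big(h\pm(|p|-E_p)\big)\varphi
\end{equation}
stays bounded in norm. The spectral measure of $h/E_p$ in the vector $e^{ipx}\varphi$ therefore concentrates at $\pm1$, and in particular the zero modes drop out. Such $\varphi$ span a dense subspace and the $R_p^\pm$ are contractions, so
\begin{equation}\label{eq:strong}
e^{-ipx}R_p^\pm e^{ipx}\longrightarrow\tfrac12Q_v^\mp\quad\text{strongly on }L^2 .
\end{equation}

We apply eq.~(\ref{eq:R}) to $f=P_0^\pm\chi\eta\,e^{ipx}u\equiv e^{ipx}\varphi_p^\pm$. In Fourier space
\begin{equation}
\hat\varphi_p^\pm(k)=\chi(p+k)P_0^\pm(p+k)\hat\eta(k)u,\qquad
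\hat\tau_p^\pm(k)\equiv(E_p-E_{p+k})\hat\varphi_p^\pm(k).
\end{equation}
As $f\in H^2$, we have $hf=(h_0-\vec\alpha\cdot\vec A)f$, and we obtain
\begin{equation}\label{eq:exact}
E_p(P-P_0)\chi\eta\,e^{ipx}u=\sum_\pm R_p^\pm e^{ipx}\big(\vec\alpha\cdot\vec A\,\varphi_p^\pm\pm\tau_p^\pm\big).
\end{equation}
By eq.~(\ref{eq:sob}) and $|E_p-E_{p+k}|\le|k|$, the right-hand side has norm at most $\mathrm{const}\,\|\eta\|_{H^2}$ for all $p$ and $\Lambda$.

Set $p=\Lambda\xi$, $v=\xi/|\xi|$, and let $\Lambda\to\infty$. For $|\xi|>1$ the right-hand side of eq.~(\ref{eq:exact}) tends to zero by dominated convergence in $k$. For $0<|\xi|<1$ the same argument gives $\varphi_p^\pm\to\eta Q_v^\pm u$ in $H^2$ and $\tau_p^\pm\to i(\vec v\cdot\nabla\eta)Q_v^\pm u$ in $L^2$. The limit of $\tau_p^\pm$ is annihilated by the projector $Q_v^\mp$ in eq.~(\ref{eq:strong}), leaving
\begin{equation}\label{eq:limit}
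E_pe^{-ipx}(P-P_0)\chi\eta\,e^{ipx}u\longrightarrow\frac\eta2\sum_\pm Q_v^\mp\,\vec\alpha\cdot\vec A\,Q_v^\pm u=\frac\eta2\,\vec\alpha\cdot\vec A_\perp u
\end{equation}
in $L^2$, where $\vec A_\perp=\vec A-\vec v(\vec v\cdot\vec A)$.

This limit may be taken inside eq.~(\ref{eq:planch}). Indeed $d^3p/(\Lambda E_p^2)$ is bounded by, and tends to, $d^3\xi/\xi^2$, which is integrable on $|\xi|\le2$. The region $|p|>2\Lambda$ contributes $o(1)$, because there $\|\chi\eta\,e^{ipx}\|$ decreases faster than any power of $|p|$. The spin trace gives $\sum_u|\frac12\vec\alpha\cdot\vec A_\perp u|^2=\tr_R\vec A_\perp^{\,2}$, and
\begin{equation}
\int_{|\xi|<1}\frac{d^3\xi}{(2\pi)^3\xi^2}\,\tr_R\vec A_\perp^{\,2}=\frac1{3\pi^2}\tr_R\vec A^{\,2}.
\end{equation}
The limit (\ref{eq:limit}) is linear in $A$, so we can subtract the corresponding limit for a second potential before squaring. \emph{For any two admissible potentials $A,\tilde A$, with any self-adjoint extensions and ground states,}
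\begin{equation}\label{eq:local}
\lim_{\Lambda\to\infty}\frac1\Lambda\|(P-\tilde P)\chi\eta\|_2^2=\frac{2T_R}{3\pi^2}\int d^3x\,\eta^2\,|A-\tilde A|^2 .
\end{equation}
For $\tilde A=0$ this gives the number density. Its coefficient is the one suggested by lowest order perturbation theory, and it receives no correction from strong fields, monopole cores or boundary conditions.

For the total number, suppose first that $\|A\|<\infty$. Differentiating $e^{-t|h|}P^\mp P_0^\pm\chi e^{-t|h_0|}$ with respect to $t$ and integrating gives
\begin{equation}\label{eq:duhamel}
(P-P_0)\chi=\sum_\pm\int_0^\infty dt\,e^{-t|h|}P^\mp\,\vec\alpha\cdot\vec A\,P_0^\pm\chi\,e^{-t|h_0|}.
\end{equation}
The integral converges in Hilbert-Schmidt norm, since $\|A\chi\|_2<\infty$ and $|h_0|\ge m$. Its kernel on a plane wave with $|p|<\Lambda$ is given by eq.~(\ref{eq:exact}) with $\eta=1$, $\varphi_p^\pm=P_0^\pm(p)u$ and $\tau_p^\pm=0$. That expression has norm at most $\mathrm{const}\,\|A\|$, so the same limit can be taken. If instead $\|A\|=\infty$, we use $\mathcal N_\Lambda\ge\mathcal N_\Lambda(\eta)$ for $0\le\eta\le1$. In both cases
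\begin{equation}\label{eq:total}
\nu(A)\equiv\lim_{\Lambda\to\infty}\frac{\langle\mathcal N_\Lambda\rangle}\Lambda=\frac{2T_R}{3\pi^2}\|A\|^2\in[0,\infty].
\end{equation}

The rate is not special to the ground state. For $0\le\eta\le1$ put $W_\pm=P_0^\pm\chi\eta$ and $T=W_+W_+^\dagger-W_-W_-^\dagger$, so that $\|T\|\le1$. Then $\mathcal N_\Lambda(\eta)-\langle\mathcal N_\Lambda(\eta)\rangle$ is $\psi^\dagger T\psi$, normal ordered with respect to $|0_A\rangle$. Acting on $|0_A\rangle$ it creates a vector of norm
\begin{equation}
\|P^+TP^-\|_2\le\|P^-W_+\|_2+\|P^+W_-\|_2\le\sqrt{2\langle\mathcal N_\Lambda(\eta)\rangle}.
\end{equation}
Its commutator with a smeared field $\psi^\dagger(f)$ is $\psi^\dagger(Tf)$, which has norm at most $\|f\|$. Any vector $\Psi$ obtained from $|0_A\rangle$ by a polynomial in smeared fields thus satisfies
\begin{equation}
\big\|\big(\mathcal N_\Lambda(\eta)-\langle\mathcal N_\Lambda(\eta)\rangle\big)\Psi\big\|\le K_\Psi\Big(1+\sqrt{\langle\mathcal N_\Lambda(\eta)\rangle}\Big),
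\end{equation}
with $K_\Psi$ independent of $\Lambda$ and $\eta$. The fluctuations are $O(\sqrt\Lambda)$, and if $\nu<\infty$ the bound persists as $\eta\uparrow1$. These vectors are dense, so \emph{$\mathcal N_\Lambda/\Lambda$ tends to $\nu(A)$ in probability in every state of the Fock space built on $|0_A\rangle$}. For $\nu=\infty$ this follows from the local statement and $(1+\mathcal N_\Lambda/\Lambda)^{-1}\le(1+\mathcal N_\Lambda(\eta)/\Lambda)^{-1}$.

Nor can the divergence be avoided by a better fixed choice of modes. If particles are defined by some other projector $P_*$, their expected number in $|0_A\rangle$ is $\|P-P_*\|_2^2$. By eq.~(\ref{eq:local}) and the triangle inequality this is finite for at most one admissible potential.

\section{Scalar quarks}
\label{sec:scalar}

The scalar quarks considered in \cite{WD15} obey the same law with a different constant. Here we assume that $A$ is smooth away from finitely many points, that $\|A\|<\infty$, and that
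\begin{equation}\label{eq:hardy}
|A(x)|\le\mathrm{const}\,\Big(1+\sum_a|x-x_a|^{-1}\Big).
\end{equation}
Let $\vec\pi=-i\nabla-\vec A$ and define $\omega^2=\vec\pi^{\,2}+m^2$, with $m>0$, by its quadratic form on $H^1$. Hardy's inequality $\|f/|x-x_a|\,\|\le2\|\nabla|f|\,\|$ and the pointwise bound $|\nabla|f||\le|\vec\pi f|$ show that $\|Af\|$ is controlled by either of $\|\omega f\|$ and $\|\omega_0f\|$. These two norms are therefore equivalent. Hence the form is closed and
\begin{equation}\label{eq:compare}
\omega^{-2}\le\mathrm{const}\;\omega_0^{-2}.
\end{equation}

In terms of the oscillators of the background, the field is $\Phi=(2\omega)^{-1/2}(b+d^\dagger)$ and its velocity is $\dot\Phi=-i(\omega/2)^{1/2}(b-d^\dagger)$. The free oscillators are $b_0,d_0^\dagger=(\omega_0^{1/2}\Phi\pm i\omega_0^{-1/2}\dot\Phi)/\sqrt2$. Counting both species in the ground state gives
\begin{equation}
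\langle\mathcal N_\Lambda\rangle=\tfrac12\|\omega^{1/2}Z\omega_0^{-1/2}\|_2^2,\qquad Z=\omega^{-1}(\omega-\omega_0)\chi .
\end{equation}
As forms, $\omega^2-\omega_0^2=-\vec\pi\cdot\vec A-\vec A\cdot(-i\nabla)$. With the contraction $\vec J=(\vec\pi\omega^{-1})^\dagger$ this becomes
\begin{equation}
\omega Z+Z\omega_0=-\big(\vec J\cdot\vec A+\omega^{-1}\vec A\cdot(-i\nabla)\big)\chi\equiv Y,
\end{equation}
so $Z=\int_0^\infty dt\,e^{-t\omega}Ye^{-t\omega_0}$, as in eq.~(\ref{eq:duhamel}). Writing $s=\omega/E_p$, the kernel for $|p|<\Lambda$ is
\begin{equation}\label{eq:skernel}
-E_p\,\omega^{1/2}Z\omega_0^{-1/2}e^{ipx}u
=\Big(\frac{s^{1/2}}{1+s}\,\vec J+\frac{s^{-1/2}}{1+s}\,\frac{\vec p}{E_p}\Big)\cdot\vec A\,e^{ipx}u .
\end{equation}

For smooth $\varphi$ with compact support away from the $x_a$, we have $\|(s^2-1)e^{ipx}\varphi\|=O(1/E_p)$. Any bounded function of $s$ which is continuous at $1$ therefore tends to its value there, in the sense of eq.~(\ref{eq:strong}). We also have $s\ge m/E_p$ and
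\begin{equation}
\Big|\frac{s^{-1/2}}{1+s}-\frac12\Big|\le\mathrm{const}\;s^{-1/2}|s^2-1|,
\end{equation}
so on these vectors $s^{-1/2}/(1+s)$ may be replaced by $\frac12$ with an error $O(E_p^{-1/2})$.

The first operator in eq.~(\ref{eq:skernel}) takes a smooth vector $e^{ipx}\vec\varphi$ of this kind to $s^{-1/2}(1+s)^{-1}e^{ipx}(\vec p+\vec\pi)\cdot\vec\varphi/E_p$. Being uniformly bounded, it tends strongly to $\frac12\vec v$. The second operator has the same limit when it is restricted to $s\ge\epsilon$, where $0<\epsilon<1$. On $s<\epsilon$ we use $s^{-1}\le\epsilon s^{-2}$ and eq.~(\ref{eq:compare}). The squared Hilbert-Schmidt norm of that part is at most
\begin{equation}
\mathrm{const}\;\epsilon\int d^3k\,|\hat A(k)|^2\int_{|p|<\Lambda}\frac{d^3p}{|p+k|^2}\le\mathrm{const}\;\epsilon\,\Lambda\|A\|^2 .
\end{equation}
Taking $\Lambda\to\infty$ by dominated convergence and then $\epsilon\to0$, we find
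\begin{equation}\label{eq:scalar}
\lim_{\Lambda\to\infty}\frac{\langle\mathcal N_\Lambda\rangle}\Lambda
=\frac12\int_{|\xi|<1}\frac{d^3\xi}{(2\pi)^3\xi^2}\int d^3x\,\tr_R(\vec v\cdot\vec A)^2=\frac{T_R}{6\pi^2}\|A\|^2=\frac14\,\nu(A).
\end{equation}

\section{Monopole contributions to the particle number}
\label{sec:strings}

The rate $\nu$ depends on the gauge, as does the definition of a free quark. Its invariant content is the part which no gauge transformation can remove.

Consider an admissible restricted field $V$, and a smooth one-form $\gamma$ with compact support away from its singular points. Integrating $dc^i$ by parts and using eq.~(\ref{eq:pointwise}),
\begin{equation}\label{eq:criterion}
\Big|\int G^i\wedge\gamma\Big|\le\|V\|\,\|d\gamma\|+\tfrac12\|V\|^2\sup|\gamma| .
\end{equation}
The left-hand side is gauge invariant. Singular points introduced by a gauge transformation add no boundary term, since the gradient of a cutoff at radius $\epsilon$ has $L^2$ norm $O(\epsilon^{1/2})$. So if any $G^i$ is non-zero, $\nu$ is bounded away from zero over all admissible gauges. If every $G^i$ vanishes then $V$ is flat on a simply connected domain, and there is a gauge with $V=0$. \emph{The number of free quarks is finite in some admissible gauge if and only if $dc^i+H^i=0$ for all $i$.} This replaces the criterion of non-zero $H^i$ proposed in \cite{WD15}, which is not gauge invariant.

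Monopoles give a much stronger bound, which does not depend on the $c^i$. The forms $H^i$ are closed away from the $x_a$ and locally integrable by eq.~(\ref{eq:pointwise}). For Lipschitz functions $\zeta_1,\ldots,\zeta_N$ of compact support, Stokes' theorem and eq.~(\ref{eq:sigma}) give
\begin{equation}\label{eq:stokes}
-2\pi\sum_{a,i}q_a^i\zeta_i(x_a)=\sum_i\int d\zeta_i\wedge H^i=\sum_{i<j}\int d(\zeta_i-\zeta_j)\wedge\sigma_{ij}.
\end{equation}
To justify this at $x_a$, replace $\zeta_i$ by $\zeta_i(x_a)$ within a distance $\epsilon$, interpolating with bounded gradient out to $2\epsilon$. The error is bounded by a multiple of the integral of $|H^i|$ over the larger ball, and vanishes with $\epsilon$.

Suppose there are finitely many monopoles, and define
\begin{equation}\label{eq:L}
L=\sup\Big\{\sum_{a,i}q_a^i\zeta_i(x_a)\;:\;|\nabla(\zeta_i-\zeta_j)|\le1\ \text{for all }i,j\Big\},
\end{equation}
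the supremum being over Lipschitz functions on $\mathbb R^3$. It is infinite when the net charge is non-zero, since constants can be added to the $\zeta_i$. If $\|C\|<\infty$ then the $H^i$ are integrable, and eq.~(\ref{eq:stokes}) extends to all Lipschitz $\zeta_i$, because cutting them off between radii $r$ and $2r$ keeps their gradients bounded as $r\to\infty$. Eq.~(\ref{eq:pointwise}) then yields
\begin{equation}\label{eq:lower}
\|V\|^2\ge\|C\|^2\ge4\pi L ,
\end{equation}
which also holds trivially when $\|C\|=\infty$.

To see how nearly this is attained, let the net charge vanish. A \emph{string network} is a finite set of oriented segments, each carrying a root, such that the incoming minus the outgoing roots sum to $q_a$ at each $x_a$ and to zero at every other vertex. Let $L_{\mathbb Z}$ be the infimum of its total length. Bending each segment slightly at a generic point, we may assume that segments meet only at their ends.

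On a segment $0<z<l$ carrying $e_i-e_j$ we use the dipole construction of \cite{BCL86}. For any $\epsilon>0$, a truncated and rescaled stereographic projection gives a smooth map $f:\mathbb R^2\to S^2$ of degree $\pm1$, equal to the north pole outside the unit disc, with $\int|\nabla f|^2\le8\pi+\epsilon$. With transverse coordinates $y$, put
\begin{equation}
\hat n(y,z)=f\big(y/\rho(z)\big),\qquad\rho(z)=\delta\,z(l-z)/l,
\end{equation}
and let $\hat n$ be the north pole for other $z$. Take $n_i,n_j=\frac12(1\pm\hat n\cdot\vec\tau)$, where $\vec\tau$ are the Pauli matrices in the $(i,j)$ block, and keep the other projectors constant. With the appropriate sign of the degree, the two ends have the required charges $\pm(e_i-e_j)$. Since $|\rho'|\le\delta$,
\begin{equation}
\int d^3x\,|C|^2=\frac12\int d^3x\,|\nabla\hat n|^2\le\frac12(8\pi+\epsilon)(1+\delta^2)\,l .
\end{equation}
For small $\delta$ the spindles $|y|\le\rho(z)$ of different segments meet only at their tips. They combine into one frame, whose charges add at each vertex. With $c^i=0$ the potential has compact support and satisfies eq.~(\ref{eq:hardy}).

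Let $\nu_{min}$ be the infimum of $\nu(V)$ over all admissible restricted fields with the given monopoles, and so over all gauges. Combining this construction with eqs.~(\ref{eq:total},\ref{eq:lower}) gives our main result,
\begin{equation}\label{eq:main}
\boxed{\;\frac{8T_R}{3\pi}\,L\;\le\;\nu_{min}\;\le\;\frac{8T_R}{3\pi}\,L_{\mathbb Z}\;}
\end{equation}
For scalar quarks, in the backgrounds of section \ref{sec:scalar}, both bounds are divided by four. A system with net magnetic charge has $\nu=\infty$ in every admissible gauge.

The two lengths are always comparable. For each colour $i$, let $\ell_i$ be the least total length of segments pairing the positive with the negative units of the integer charges $q_a^i$. By the duality formula for minimal connections \cite{BCL86}, $\ell_i=\sum_aq_a^iz_i(x_a)$ for some function with $|\nabla z_i|\le1$. Choosing $\zeta_i=z_i/2$ shows that $L\ge\frac12\sum_i\ell_i$. Now let $j$ be the colour with the largest $\ell_j$, and give the segments of every other colour $i$ the root $e_i-e_j$. This is a string network, because $\sum_{i\ne j}q_a^i(e_i-e_j)=q_a$. Hence
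\begin{equation}\label{eq:ratio}
L\le L_{\mathbb Z}\le\frac{N-1}N\sum_i\ell_i\le\frac{2(N-1)}N\,L .
\end{equation}
Eq.~(\ref{eq:main}) is thus an equality for every $SU(2)$ configuration, and fixes $\nu_{min}$ within a factor $4/3$ for every $SU(3)$ configuration.

For any $N$, a pair of charges $\pm q$ at distance $d$ has $\ell_i=|q^i|d$, and $q$ is a sum of $\frac12\sum_i|q^i|$ roots. The two lengths again agree, and
\begin{equation}\label{eq:dipole}
\nu_{min}=\frac{4T_R}{3\pi}\,d\sum_i|q^i| .
\end{equation}

For $N\ge3$, place the charges $e_1-e_2$, $e_2-e_3$ and $e_3-e_1$ at $x_1,x_2,x_3$, and let $x_*$ minimise $\sum_a|x_a-x|$. The condition for this minimum provides vectors $\vec t_a$ with
\begin{equation}
|\vec t_a|\le1,\qquad\sum_a\vec t_a=0,\qquad\vec t_a\cdot(x_a-x_*)=|x_a-x_*|,
\end{equation}
even if $x_*$ is one of the $x_a$. We can therefore choose $\zeta_1-\zeta_2$, $\zeta_2-\zeta_3$ and $\zeta_3-\zeta_1$ equal to $\vec t_a\cdot(x-x_*)$ for $a=1,2,3$ respectively, and $\zeta_i=\zeta_1$ for $i>3$. The sum in eq.~(\ref{eq:L}) then equals the length of the network joining each monopole to $x_*$. This proves the Y-law
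\begin{equation}\label{eq:Y}
\nu_{min}=\frac{8T_R}{3\pi}\,\min_x\sum_{a=1}^3|x_a-x| .
\end{equation}
Treating the colours separately through the $\ell_i$ would give only half the perimeter of the triangle.

For an arbitrary neutral configuration the lower bound becomes exact at large charge. Restrict the $\zeta_i$ and their Lipschitz conditions to a finite set $S$ containing the monopoles, and call the resulting supremum $L_S$. By linear programming duality, $L_S$ is the least weighted length of a network with vertices in $S$ and non-negative real multiplicities. The constraints on the multiplicities have integer coefficients, so there is a rational optimum, and $L_{\mathbb Z}(kq)\le kL_S$ for some integer $k\ge1$. Let $S$ increase to a countable dense set, normalising the maximisers by $\sum_i\zeta_i=0$ and $\zeta_i(x_1)=0$. A diagonal subsequence converges to functions which extend to competitors in eq.~(\ref{eq:L}), so $L_S\downarrow L$. Thus $L$ is the least length when fractional strings are allowed. Since $L_{\mathbb Z}(kq)$ is subadditive in $k$ and at least $kL$, we have $L_{\mathbb Z}(kq)/k\to L$ and
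\begin{equation}
\lim_{k\to\infty}\frac{\nu_{min}(kq)}k=\frac{8T_R}{3\pi}\,L(q).
\end{equation}

The bound also applies to an infinite gas of monopoles. Suppose their separations are at least $d$. In eq.~(\ref{eq:stokes}) take $\zeta_i=\frac12\operatorname{sgn}(q_a^i)\max(0,d/2-|x-x_a|)$. Since $\sum_i|q_a^i|\ge2$, the ball of radius $d/2$ about each monopole has $\int|C|^2\ge2\pi d$. If $\eta=1$ on $M$ of these disjoint balls, eq.~(\ref{eq:local}) gives
\begin{equation}\label{eq:gas}
\lim_{\Lambda\to\infty}\frac{\langle\mathcal N_\Lambda(\eta)\rangle}\Lambda\ge\frac{4T_R}{3\pi}\,Md
\end{equation}
for every admissible restricted field.

Finally we restore the valence field. For a general gluon field the frame is selected by the reduction condition \cite{KMS06}, which minimises $\|X\|$ at fixed $A$. Suppose that it is an absolute minimum with finitely many monopoles, a gauge invariant requirement. In any gauge, comparison with a constant frame gives $\|X\|\le\|A\|$. Since $C+X$ is the part of $A$ orthogonal to the $n_i$, we also have $\|C+X\|\le\|A\|$. Thus $\|C\|\le2\|A\|$, and eq.~(\ref{eq:lower}) gives
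\begin{equation}\label{eq:full}
\nu(A)\ge\frac{2T_R}{3\pi}\,L
\end{equation}
in every admissible gauge. We do not claim that this last constant is optimal.

\section{Discussion}
\label{sec:discuss}

We have examined both steps leading to a particle interpretation in the CDG decomposition. The first is unobstructed, since the $q^\alpha$-curvature is the Gauss generator contracted with the monopole two-form and vanishes on shell. The second fails at a calculable rate. The conclusion of \cite{WD15} for quarks therefore holds in a precise form, for any number of colours and for fermions as well as scalars, although the mechanism proposed there does not operate.

Any magnetic field makes the number of free quarks diverge. Monopoles are distinguished by a lower bound on the rate which depends only on their charges and positions. For each flavour of fundamental quark, a restricted field with a pair of root charges at distance $d$ holds asymptotically at least $4\Lambda d/3\pi$ quanta, and this constant cannot be improved. The eigenmodes of $h$ still define particles for one fixed background, but by eq.~(\ref{eq:local}) no single definition serves two different ones. This ultraviolet effect is distinct from the infrared divergence of particle number in monopole-fermion scattering \cite{T26}.

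Our backgrounds are static and external, and the infimum over gauges is taken after $\Lambda\to\infty$. We have not counted valence gluons, whose quadratic Hamiltonian is unstable about a Wu-Yang monopole \cite{BN79}, nor shown that the QCD vacuum contains a monopole condensate. The linear and Y-laws concern a particle number and do not by themselves imply a confining potential. The exact value of $\nu_{min}$ also remains open for configurations with $L<L_{\mathbb Z}$, which can occur only for $N\ge3$.

\appendix

\section{Changes of variables in the Clairaut-type formalism}
\label{app:Clairaut}

We follow the conventions of \cite{D14,WD15}. The coordinates of a singular Lagrangian $\mathsf L$ are divided into regular ones $q^i$, whose velocities can be exchanged for momenta $p_i$, and degenerate ones $q^\alpha$. After this exchange, $B_\alpha=\partial\mathsf L/\partial\dot q^\alpha$ and $H_{phys}=p_i\dot q^i+B_\alpha\dot q^\alpha-\mathsf L$ are functions of $(q^i,p_i,q^\alpha)$ alone. With $\{,\}_{phys}$ the Poisson bracket in $(q^i,p_i)$, define
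\begin{equation}
D_\alpha=\frac\partial{\partial q^\alpha}+\{B_\alpha,\cdot\}_{phys},\qquad
\mathcal F_{\alpha\beta}=\frac{\partial B_\beta}{\partial q^\alpha}-\frac{\partial B_\alpha}{\partial q^\beta}+\{B_\alpha,B_\beta\}_{phys}.
\end{equation}
The EOMs of the degenerate variables are
\begin{equation}\label{eq:third}
\mathcal F_{\alpha\beta}\,\dot q^\beta=D_\alpha H_{phys}.
\end{equation}
If $\mathcal F$ has an invertible block, eliminating the corresponding velocities adds to $\{O_1,O_2\}_{phys}$ the contraction of $D_\alpha O_1$ and $D_\beta O_2$ with the inverse of that block. This is the correction used in \cite{WD15}.

Both $D_\alpha$ and $\mathcal F$ are determined by the one-form $\Theta=p_i\,dq^i+B_\alpha\,dq^\alpha$. Since $D_\alpha q^i=-\partial B_\alpha/\partial p_i$ and $D_\alpha p_i=\partial B_\alpha/\partial q^i$, any vector $v$ tangent to a surface of constant $q^\alpha$ satisfies
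\begin{equation}
d\Theta(D_\alpha,v)=\frac{\partial B_\alpha}{\partial q^i}dq^i(v)+\frac{\partial B_\alpha}{\partial p_i}dp_i(v)-dB_\alpha(v)=0 .
\end{equation}
Together with $D_\alpha q^\beta=\delta_\alpha^\beta$ this fixes $D_\alpha$ uniquely, because $d\Theta$ is non-degenerate on those surfaces. Furthermore
\begin{equation}
d\Theta(D_\alpha,D_\beta)=-\{B_\alpha,B_\beta\}_{phys}+D_\alpha B_\beta-D_\beta B_\alpha=\mathcal F_{\alpha\beta}.
\end{equation}
Suppose that a $q^\alpha$-dependent change of the regular variables brings $\Theta$ to the form $p'_i\,dq'^i+B'_\alpha\,dq^\alpha$. Then $\{,\}_{phys}$, $D_\alpha$ and $\mathcal F_{\alpha\beta}$ are unchanged when computed from the primed quantities. Eq.~(\ref{eq:oneform}) is such a change, the quark terms being identical on its two sides. So is the passage from the original fields to their components in the moving frame, since $\Theta$ is invariant under point transformations.

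\end{document}
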